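\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\Pf}{{\em Proof}. }
\newcommand{\EPf}{\hfill\rule{2mm}{2mm}\medbreak}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\renewcommand{\k}{\mathfrak k}
\renewcommand{\l}{\mathfrak l}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\z}{\mathfrak z}
\newcommand{\e}{\mathfrak e}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Der}{Der}
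\DeclareMathOperator{\dv}{div}

\title{Weinstein's Triangle Product, the Ricci Endomorphism and Symplectic Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all symplectic symmetric spaces on which Weinstein's product, an oscillatory integral over geodesic triangles, is associative. Its asymptotic expansion is associative if and only if the Ricci endomorphism has square zero. In that case the integral itself is associative for every value of $\hbar$, on suitable convex domains, and globally if the space is strictly geodesically convex. No solvability is assumed.
\end{abstract}

\section{Introduction}

Let $(M,\omega,s)$ be a simply connected symplectic symmetric space of dimension $2n$, with its Liouville measure. An open set $\Omega\subset M$ is {\bf convex} if any two of its points are joined in $\Omega$ by a unique geodesic segment, depending smoothly on the end points. The space is {\bf strictly geodesically convex} if $M$ itself is convex.

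A triple $(p,q,r)\in\Omega^3$ spans a geodesic triangle. Denote its symplectic area by $S$, and the midpoints of the sides $pq$, $qr$, $rp$ by
$$(x,y,z)=\Phi(p,q,r).$$
Let $a$ be the real-analytic square root of $2^{4n}\Jac\Phi$ which equals $1$ on the diagonal. It exists at least near the diagonal. For $\hbar>0$, consider the formula
\begin{equation}\label{W}
\int_\Omega(u\star_\hbar v)\,w=\frac1{(4\pi\hbar)^{2n}}\int_{\Omega^3}u(x)\,v(y)\,w(z)\;a\,e^{iS/\hbar}\,dp\,dq\,dr.
\end{equation}
Near the diagonal $\Phi$ is invertible, and the three-point kernel of (\ref{W}) is
\begin{equation}\label{K}
K_\hbar(x,y,z)=(\pi\hbar)^{-2n}\,a^{-1}e^{iS/\hbar}.
\end{equation}
Stationary phase at $x=y=z$ turns this kernel into a series of invariant bidifferential operators
\begin{equation}\label{F}
u\star v=\sum_{j\ge0}\hbar^jC_j(u,v)=uv+\frac{i\hbar}2\{u,v\}+\cdots.
\end{equation}

\begin{dfn}
We call (\ref{W}) the {\bf Weinstein product} on $\Omega$, and (\ref{F}) the {\bf formal Weinstein product} of $M$.
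\end{dfn}

\noindent On a flat space this is the Moyal product. Weinstein proposed the phase $S$ for curved spaces in \cite{We}, and Rios and Tuynman derived a formula of this type by geometric quantization of the pair groupoid \cite{RT}. The question is whether the product is associative.

\noindent Bieliavsky obtained associative products with phase $S$ on elementary solvable spaces \cite{Bi}. They are the source of the universal deformation formulae of Bieliavsky, Bonneau and Maeda \cite{BBM}. The square root of the Jacobian appears as the amplitude for a solvable surface in \cite{BCGRS}, and for the solvable spaces attached to K\"ahlerian Lie groups in \cite{BG}. Other invariant kernels on the hyperbolic plane were found in \cite{BDS}; see \cite{Bi2} for a recent account.

\noindent Voglaire showed that, on a strictly geodesically convex space, $\Phi$ is bijective exactly when the space is solvable \cite{Vo}. Outside this class one cannot expect a regular kernel on $M^3$, which is why (\ref{W}) is an integral over vertices. It turns out that associativity depends neither on solvability nor on convexity. Let $\rho$ be the {\bf Ricci endomorphism}, obtained from the Ricci tensor by raising an index with $\omega$.

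\begin{thm}\label{MAIN}
For a simply connected symplectic symmetric space $M$, the following are equivalent.
\begin{enumerate}
\item[(i)] The formal Weinstein product is associative.
\item[(ii)] $\rho^2=0$.
\item[(iii)] $M$ has no semisimple direct factor.
\end{enumerate}
If they hold, every point has a convex neighbourhood $\Omega$ such that (\ref{W}) is an associative product on $L^2(\Omega)$ for every $\hbar>0$, with asymptotic expansion (\ref{F}). If $M$ is also strictly geodesically convex, one can take $\Omega=M$.
\end{thm}

\noindent The precise non-formal statement is Theorem \ref{STRICT}. Condition (iii) allows non-trivial Levi factors, such as those of the Poincar\'e and Euclidean groups. When it fails, no other symmetric amplitude independent of $\hbar$ restores associativity (Corollary \ref{UNIQ}).

\noindent The proof has three steps. First, we show that when $\rho^2=0$ the nilradical of the transvection group has coisotropic orbits, and we extend the twisting map of \cite{Bi} to this setting (Section \ref{STR}).

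\noindent Secondly, we identify (\ref{W}) with the trace of a product of three Hilbert--Schmidt operators (Sections \ref{NIL} and \ref{SQ}). The use of traces of products of symmetries goes back to \cite{We}. The nilpotent input is adapted from Pedersen \cite{Pe} and Duflo \cite{Du}.

\noindent Thirdly, we compare (\ref{K}) with Berezin's product on a bounded symmetric domain. Associativity would make the first correction a cocycle, and a computation shows that it is not one (Section \ref{SS}).

\section{General facts about geodesic triangles}

We use the description of $M$ by triples recalled in \cite[Section 2]{BBM}. Let $\g=\k\oplus\p$ be the one-dimensional central extension of the transvection algebra by the cocycle $\omega$, and let $\sigma$ be its involution. There is a form $\xi\in\g^*$ with stabilizer $\k$ such that
$$\xi(\p)=0,\qquad \omega(X,Y)=\xi([X,Y])\quad(X,Y\in\p).$$
Let $G$ be the simply connected group of $\g$. Then $M=G/K$ with $K$ connected, and we write $o$ for the base point. We lift the symmetries to $G\rtimes\{1,\sigma\}$ by $s_{go}=g\sigma g^{-1}$. The form $\xi$ integrates to a homomorphism $\xi:\widetilde K\to\R$ on the universal cover of $K$.

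For $X\in\p$, define two endomorphisms of $\p$ and a linear form on $\p$ by
$$\ch_X=\cosh(\ad X),\qquad \sh_X=\frac{\sinh(\ad X)}{\ad X},\qquad
\eta_X(Y)=2\xi(\sinh(\ad X)Y)=2\omega(X,\sh_XY).$$
To the segment with ends $p=ge^Xo$ and $q=ge^{-X}o$ we attach the number $C(p,q)=\det\ch_X$ and the covector $\eta_X$ at the midpoint $go$. In a convex set, $\sh_{2X}=\sh_X\ch_X$ is invertible. Hence $C>0$, and $\eta_X=0$ only if $X=0$.

Move the midpoint in the direction $Y\in\p$, and $X$ in the direction $X'\in\p$. Then
$e^{\ve Y}e^{\pm(X+\ve X')}=e^{\pm X}\exp(\ve P_\pm+O(\ve^2))$, where
\begin{equation}\label{VAR}
P_\pm=\big(\ch_XY\pm\sh_XX'\big)+\Big(\mp\sinh(\ad X)Y+\frac{1-\cosh\ad X}{\ad X}X'\Big)\in\p\oplus\k.
\end{equation}
The $\p$-components are the velocities $\dot p$ and $\dot q$ in parallel frames. Since $\eta_X=-2\xi\circ e^{-\ad X}$ on $\p$, we get
\begin{equation}\label{VEL}
\dot p+\dot q=2\ch_XY,\qquad\mbox{and}\qquad \dot\eta=2\omega(\dot p,\ch_X\cdot\,)\quad\mbox{if }Y=0.
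\end{equation}

Choose a smooth frame $g_p\in G$, with $g_po=p$, over a convex set $\Omega$. The {\bf holonomy} of a triangle is $h=g_p^{-1}s_xs_ys_zs_p\,g_p\in K$. As $\Omega$ is contractible, we lift it continuously to $\widetilde K$, with $h=1$ on the diagonal. Put
$$\delta^2=\det\nolimits_\p\frac{1+h}2,\qquad \kappa=(1+h)^{-1}(1-h)\in{\rm End}(\p).$$

\begin{lem}\label{TRI}
\begin{enumerate}
\item[(i)] $S=-\xi(h)$.
\item[(ii)] $a^2=\delta^2/\big(C(p,q)C(q,r)C(r,p)\big)$.
\item[(iii)] Assume $\delta^2\neq0$, $x=o$ and $g_p=e^X$. Move $x$ in the direction $Y$, with $y$ and $z$ fixed. Then $d_xS=\eta_X$, $\ \sh_XX'=\kappa\ch_XY$, and
$$Y(\log\delta^2)=\tr_\p\big(\kappa\circ\ad(\sinh(\ad X)Y)\big)+O(|h-1|^2).$$
\end{enumerate}
\end{lem}
\Pf
The factors of $(s_xs_q)(s_qs_y)(s_zs_p)$ are the transvections along the sides. So $h$ is the holonomy of the canonical connection of $G\to M$ along $p\to r\to q\to p$. The left-invariant form $\xi$ on $G$ vanishes on horizontal vectors, and its differential is the pull-back of $-\omega$. Stokes' theorem gives (i).

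By (\ref{VEL}), $d\Phi$ is the block diagonal matrix of the three operators $(2\ch)^{-1}$, multiplied by a cyclic block matrix of determinant $\det(1+h)$. This gives (ii).

In (iii) we have $h=e^Xs_ys_ze^X$, hence $\dot hh^{-1}=\Ad_hP_+-P_-$. The $\p$-component vanishes, which gives $X'$. Applying $\xi$ gives $d_xS$. Finally, $\dot hh^{-1}=-2\sinh(\ad X)Y+O(|h-1|)$, and $Y(\log\delta^2)=-\frac12\tr_\p(\kappa\,\dot hh^{-1})$.
\EPf

\section{Symplectic symmetric spaces without semisimple factor}\label{STR}

\subsection{The Ricci endomorphism and the nilradical}

Let $\beta$ be the Killing form of $\g$, let $\n=\n_\k\oplus\n_\p$ be its largest nilpotent ideal, and let $\z$ be the center of $\n$. We fix the sign of $\rho$ by
$$\omega(\rho X,Y)=\tr_\p(\ad X\ad Y)=\tfrac12\beta(X,Y).$$
A derivation of $\g$ is {\bf odd} if it anticommutes with $\sigma$.

\begin{lem}\label{ODD}
Every odd derivation has the same spectrum as some $\ad Y$ with $Y\in\p$. Moreover, $\ker\rho=\n_\p$.
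\end{lem}
\Pf
Let $\mathfrak u$ be the kernel of the trace form on $\Der(\g)$. If $D\in\mathfrak u$, the operator acting by $\bar\lambda$ on the generalized $\lambda$-eigenspace of $D$ is a derivation, so $\sum|\lambda|^2=0$. Thus $\mathfrak u$ is an ideal of nilpotent operators, and adding an element of $\mathfrak u$ to a derivation does not change its spectrum. As $\n$ is stable under all derivations, $\ad^{-1}(\mathfrak u)=\n$.

Let $D$ be odd. Choose $Y\in\p$ with $\xi\circ D=\xi\circ\ad Y$, and put $D_0=D-\ad Y$. This derivation annihilates $\xi$, so it preserves $\k$. Being odd, it satisfies $D_0\k=0$ and $D_0\p\subset\k$. The product of two such derivations is zero.

For $Y',W\in\p$ we have $[Y',D_0W]=-[D_0Y',W]$. Hence $\tr(\ad Y'\circ D_0)=0$, because $\k$ acts symplectically on $\p$. So $D_0$ is orthogonal to all odd derivations, and by parity to the even ones. Thus $D_0\in\mathfrak u$, which proves the first assertion. It also follows that, for $Y\in\p$, $\beta(Y,\p)=0$ if and only if $\ad Y\in\mathfrak u$.
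\EPf

\begin{prop}\label{RIC}
One has $\rho^2=0$ if and only if $M$ has no semisimple direct factor. In that case $V:=\rho(\p)$ equals both $\z\cap\p$ and the symplectic orthogonal $\n_\p^\perp$.
\end{prop}
\Pf
The largest semisimple ideal of $\g$ is a $\sigma$-stable direct summand, so it defines a direct factor of $M$. On this factor $\rho$ is invertible. Hence $\rho^2=0$ forces the ideal to vanish.

Conversely, assume that it vanishes. For a symplectic basis $(e_i,f_i)$ of $\p$, the element $Z=\sum[e_i,f_i]$ is central in $\k$. The Jacobi identity gives
$$\omega([Z,X],Y)=\sum_i\omega([[e_i,X],Y],f_i)-\omega([[f_i,X],Y],e_i)=\omega(\rho X,Y).$$
By Lemma \ref{ODD}, $Z$ lies in the centralizer $\mathfrak c$ of $\n$. Since $\mathfrak c$ is an ideal, it contains $V=[Z,\p]$.

An element of the radical of $\g$ which centralizes $\n$ belongs to $\n$. So the radical of $\mathfrak c$ is $\z$, and $[\mathfrak c,\mathfrak c]$ is a semisimple ideal of $\g$. Therefore $\mathfrak c=\z$. This gives $V\subset\z\cap\p\subset\ker\rho$. Finally, $\z\cap\p\subset\n_\p^\perp=(\ker\rho)^\perp=V$.
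\EPf

\subsection{The fibration and the twisting map}

{\bf Until the end of Section \ref{SQ} we assume $\rho^2=0$.}

Put $N=\exp\n$ and $H=KN$. The symmetric space $Q=G/H$ has tangent space $\p/\n_\p\simeq V^*$. The fibres $M_b$ of $M\to Q$ are the leaves of $\ker\rho$. The fibre through $o$ is $\exp(\n_\p)o\simeq\n_\p$.

Put $2d=\dim\n_\p/V$, so that $n=d+\dim Q$. We fix dual Lebesgue measures on $V$ and $V^*$, and use the Liouville measure on $\n_\p/V$. This gives invariant measures on $Q$ and on the fibres, whose product is the measure of $M$.

Choose a $\sigma$-stable Levi subalgebra $\s$ and put $\l=\s\cap\k$. Since $[\g,\g]\subset\s+\n$, we have $\k=\l\oplus\n_\k$. If $L$ is the simply connected group of $\l$, the universal covers of $H$ and $K$ are $\widetilde H=L\ltimes N$ and $\widetilde K=L\ltimes\exp\n_\k$.

We use two elementary facts about the fibres.
\begin{enumerate}
\item[(F1)] If $t\in\p$ and $\sh_t$ is invertible, then $X\mapsto e^Xo$ is a diffeomorphism from $t+\n_\p$ onto the fibre through $e^to$.
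\item[(F2)] If $k\in L$ and $1+k$ is invertible on $\n_\p$, then each element of $Nk\sigma$ has a unique fixed point in $No$, depending smoothly on that element.
\end{enumerate}
Both are proved by solving successively modulo the terms of the ascending central series of $\n$. Each step is a linear equation, with matrix induced by $\sh_t$ or by $1+k$.

Let $U\subset Q$ be convex, with a smooth section $b\mapsto g_b$ of $G\to Q$. If $b_1,b_2\in U$ have midpoint $m$, write the segment joining them as $g_me^{\tau t}H$, $|\tau|\le1$, with $b_1=g_me^tH$. Here $t$ is taken in a fixed complement of $\n_\p$ in $\p$.

\begin{dfn}
The {\bf twisting map} is $\Theta:U\times U\to U\times V^*$, $\ (b_1,b_2)\mapsto(m,\eta_t|_V)$.
\end{dfn}

Let $C_Q$, $C'$ and $C_V$ be the determinants of $\ch_t$ on $\p/\n_\p$, $\n_\p/V$ and $V$, so that $C=C_QC'C_V$. They depend only on $t$ modulo $\n_\p$, because $\n$ acts trivially on the composition factors of $\g$. The same holds for $\eta_t|_V$, because $V\subset\z$. By (\ref{VEL}),
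$$db_1\,db_2=2^{\dim Q}C_Q\,dm\,db_1,\qquad dm\,d\eta=2^{\dim Q}C_V\,dm\,db_1.$$
Therefore
\begin{equation}\label{JT}
\Theta^*(dm\,d\eta)=\frac{C_V}{C_Q}\,db_1\,db_2.
\end{equation}

We call $U$ {\bf small} if $\sh_{2t}$ is invertible for all its segments, $\Theta$ is a diffeomorphism onto an open set, and the holonomies in $L$ of its triangles are close to $1$. Every point of $Q$ has small convex neighbourhoods. By (F1), their preimages in $M$ are convex.

\begin{prop}\label{CONV}
Let $M$ be strictly geodesically convex. Then $Q$ is a simply connected Riemannian symmetric space of non-positive curvature, $L$ acts on $\g$ through a compact group, and $\Theta:Q\times Q\to Q\times V^*$ is a diffeomorphism.
\end{prop}
\Pf
All the $\sh_Y$ are invertible, so no $\ad Y$ with $Y\in\p$ has a non-zero purely imaginary eigenvalue. For $X\in\p$, the operator acting by $i\,{\rm Im}\,\lambda$ on the generalized $\lambda$-eigenspace of $\ad X$ is a real odd derivation. By Lemma \ref{ODD} it vanishes. So $\ad X$ has real spectrum.

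It follows that $\beta$ is positive definite on $\p/\n_\p$, with non-positive curvature. The space $Q$ is simply connected because $H$ is connected. As in \cite{Vo}, take a Cartan involution of $\s$ commuting with $\sigma$. It has no non-zero fixed vector in $\s\cap\p$, and this subspace generates $\s$. So it equals $\sigma$, and $\Ad(L)$ is compact.

The function $\xi(\Ad_gZ)$ is $K$-bi-invariant and even on $\exp\p$. It is therefore invariant under $g\mapsto g^{-1}$. Differentiating, we find that
$$\xi\big(\ad W(\ad t)^2\ad Y\,Z\big)=-\omega\big(W,(\ad t)^2\rho Y\big)$$
is symmetric in $W,Y\in\p$. Give $V$ the Euclidean structure transported from $\p/\n_\p$ by $\rho$. Then $\ch_t|_V$ is symmetric, with eigenvalues at least $1$.

By (\ref{VEL}), for fixed $m$ the differential of $b_1\mapsto\eta_t|_V$ has a uniformly bounded inverse. Since $Q$ is complete, this map is a covering of $V^*$, hence a diffeomorphism.
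\EPf

\section{Two lemmas on nilpotent Lie groups}\label{NIL}

In this section $N$ is any simply connected nilpotent Lie group, and $f\in\n^*$ has stabilizer $\n_f$ of codimension $2d$. We denote by $\pi$ the Kirillov representation attached to $f/\hbar$; see \cite{CG}.

\subsection{Orthogonality relations}

Fix a central series $0=\n_0\subset\dots\subset\n_r=\n$, and split it so as to write $X=(X_1,\dots,X_r)$ with $X_j\in\n_j/\n_{j-1}$.

\begin{dfn}
A {\bf cross-section} is a subset of $N$ of the form
$$\Sigma=\{\exp X\ |\ X_j=x_j+P_j(x_{j+1},\dots,x_r),\ x_j\in\e_j\}.$$
Here the $P_j$ are polynomial, and $\e_j$ is a complement in $\n_j/\n_{j-1}$ of the image of $\n_f\cap\n_j$. We give $\Sigma$ the measure $dx$, normalized by the Liouville measure of $f([\cdot,\cdot])$ on $\n/\n_f$.
\end{dfn}

Left and right translates of cross-sections are cross-sections. We call {\bf elementary} the following unitary operators on $L^2(\R^k)$: multiplication by $e^{iP/\hbar}$ with $P$ a real polynomial, substitution by a polynomial diffeomorphism of constant Jacobian, and partial $\hbar$-Fourier transforms. The next lemma is Pedersen's theorem \cite{Pe}, in a form which controls the dependence on $\hbar$.

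\begin{lem}\label{PED}
There is a realization of $\pi$ on $L^2(\R^d)$ with the following property. For every cross-section $\Sigma$, the map sending $F$ to the kernel of
$$(2\pi\hbar)^{-d/2}\int_\Sigma F(g)\pi(g)\,dg$$
is a product of elementary operators. Their defining data are independent of $\hbar$ and locally depend smoothly on $\Sigma$. In particular, this map is unitary from $L^2(\Sigma)$ onto the Hilbert--Schmidt operators.
\end{lem}
\Pf
We use induction on $\dim N$, allowing the $P_j$ to depend polynomially on extra parameters. Cross-sections project bijectively onto cross-sections modulo any ideal contained in $\ker f$. We may therefore assume that the center is $\n_1=\R E$, with $f(E)=1$. The case $\n=\n_1$ is trivial.

Otherwise, take $\n_2\ne\n_1$. Then $\n_f\cap\n_2=\n_1$, so we can refine the series and assume $\n_2=\R E\oplus\R Y$. The centralizer $\n'$ of $Y$ is an ideal of codimension one containing $\n_f$. The stabilizer of $f|_{\n'}$ is $\n_f\oplus\R Y$. Choose $X$ with $[X,Y]=E$. Then $\pi$ is induced from the representation $\pi'$ of $N'$:
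$$(\pi(g)\psi)(s)=\pi'(e^{-sX}ge^{s'X})\psi(s'),\qquad s'=s-\alpha(g),$$
where $\alpha:N\to N/N'=\R$ is the projection.

Write the elements of $\Sigma$ as $g'e^{yY}e^{PE}$, where $\log g'$ has no component in the first two layers. Then $y$ can replace $x_2$ as a coordinate, and $P$ is a polynomial. If $j$ is the first index with $\n_j\not\subset\n'$, then $\alpha$ can replace one of the coordinates in $\e_j$.

The operator-valued kernel of $\int_\Sigma F\pi$ at $(s,s')$ is the integral over $\alpha=s-s'$ of
$$F\;e^{iP/\hbar}\,e^{iy(f(Y)-s')/\hbar}\;\pi'(e^{-sX}g'e^{s'X}).$$
The $y$-integral is $(2\pi\hbar)^{1/2}$ times a unitary Fourier transform. The elements $e^{-sX}g'e^{s'X}$ form a cross-section of $N'$ for the series $\n_j\cap\n'$, depending polynomially on $(s,s')$. The measures match because $f([X,Y])=1$. The induction hypothesis concludes the proof.
\EPf

A family $F_\hbar\in L^2(\R^k)$, of norm polynomially bounded in $1/\hbar$, is {\bf localized} if $F_\hbar=\Pi F_\hbar+O(\hbar^\infty)$ for some $\Pi=\chi(x,\hbar D)$ with $\chi\in C_c^\infty(\R^{2k})$. Elementary operators and their inverses preserve such families, locally uniformly in parameters; see \cite[Chapters 8--10]{Zw}.

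A family of operators is localized if its kernels are. Equivalently, it is unchanged up to $O(\hbar^\infty)$ by left and by right multiplication with some $\Pi$. Products of localized operators are localized.

\subsection{A character formula}

Assume now that an involution $\sigma$ and a simply connected Lie group $L$ act on $N$ by commuting automorphisms fixing $f$. Let $\n^\pm$ be the eigenspaces of $\sigma$, and assume $\n^+\subset\n_f$.

Let $k\in L$ be such that $1+k$ is invertible on $\n^-$. As in (F2), every element of $Nk\sigma$ is $N$-conjugate to some $e^Xk\sigma$ with $X\in\n^+$. The number $f(X)$ is a well-defined smooth function of that element.

\begin{lem}\label{CHAR}
The representation $\pi$ extends to $(L\times\{1,\sigma\})\ltimes N$ in such a way that, for these $k$ and for $F\in C_c^\infty(N)$,
$$\Tr\big(\pi(F)\pi(k\sigma)\big)=\int_NF(g)\,\chi(gk\sigma)\,dg.$$
Here $\chi$ is invariant under conjugation by $N$, and
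$$\chi(e^Xk\sigma)=\frac{e^{if(X)/\hbar}}{2^d\,\delta_f(k)}\quad(X\in\n^+),\qquad
\delta_f(k)^2=\det\nolimits_{\n/\n_f}\frac{1+k}2.$$
The function $\delta_f$ is positive near $1$. It extends analytically to $L$ if $L$ acts through a compact group.
\end{lem}
\Pf
We follow the inductive construction of the extension in \cite{Du}. After dividing by the largest ideal in $\ker f$, the center is a line on which $f\neq0$.

If the nilpotency class is at most two, $N$ is a Heisenberg group or $\R$. Let $L$ act by the metaplectic representation and $\sigma$ by parity. The assertion is then the Mehler formula for the Weyl symbol of a metaplectic operator \cite{Ho2}. In the compact case, $\delta_f(k)=\det_\C(k)^{-1/2}\det_\C\frac{1+k}2$.

Otherwise, let $\mathfrak b$ be the next-to-last non-zero term of the descending central series. It is an Abelian non-central ideal. Its centralizer $\n'$ contains $\n_f$. The quotient $\n/\n'$ is Abelian and dual to $(\n_f+\mathfrak b)/\n_f$, and $\sigma$ acts on it by $-1$.

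We have $\pi={\rm Ind}_{N'}^N\pi'$. For $\theta\in L\times\{1,\sigma\}$, put $\pi(\theta)\psi=|\det\theta|^{-1/2}\pi'(\theta)\,\psi\circ\theta^{-1}$. Here and below, determinants are taken on $\n/\n'$. For $\theta=k\sigma$, integration of the kernel along the diagonal gives
$$\Tr\big(\pi(F)\pi(\theta)\big)=(\det k)^{1/2}\int_{N/N'}\int_{N'}F\big(gg'\theta(g)^{-1}\big)\,\chi'(g'\theta)\,dg'\,dg.$$
The substitution $(g,g')\mapsto gg'\theta(g)^{-1}$ has Jacobian $|\det(1+k)|$. This proves the formula, with
$$\delta_f=\delta_{f|\n'}\,(\det k)^{-1/2}\,\Big|\det\frac{1+k}2\Big|.$$
In the compact case $\det k=1$ and $\det(1+k)\geq0$, so $\delta_f$ is analytic.
\EPf

\section{Strict quantization}\label{SQ}

\begin{thm}\label{STRICT}
Assume $\rho^2=0$. Let $U\subset Q$ be a small convex open set, or let $U=Q$ with $M$ strictly geodesically convex. Let $\Omega\subset M$ be the preimage of $U$. Then $a$ extends analytically to $\Omega^3$, and the following hold.
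\begin{enumerate}
\item[(i)] For $u,v,w\in C_c^\infty(\Omega)$ and $\hbar>0$, the integral (\ref{W}), taken first along the fibres of $\Omega^3\to U^3$, converges. The product extends to an associative product on $L^2(\Omega)$, with
$$\|u\star_\hbar v\|\le(2\pi\hbar)^{-n/2}\|u\|\,\|v\|.$$
\item[(ii)] For $u,v\in C_c^\infty(\Omega)$ and every $J$,
$$\Big\|u\star_\hbar v-\sum_{j<J}\hbar^jC_j(u,v)\Big\|_{L^2(\Omega)}=O(\hbar^J).$$
\item[(iii)] If $M$ is strictly geodesically convex and $U=Q$, then $(L^2(M),\star_\hbar)$, with complex conjugation, is isomorphic to the algebra of all Hilbert--Schmidt operators on a Hilbert space. The group ${\rm Aut}(M,\omega,s)$ acts on it by automorphisms.
\end{enumerate}
\end{thm}
\Pf
{\em Step 1: the operators.}
We apply Section \ref{NIL} to $f=-\xi|_\n$ and to the ascending central series. Here $\n_f=\n_\k\oplus V$. Extend $\pi$ by Lemma \ref{CHAR}, and multiply it by the character $e^{-i\xi/\hbar}$ of $L$. This gives a representation, still denoted by $\pi$, of $\widetilde H\rtimes\{1,\sigma\}$.

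Let $b_1,b_2\in U$ have midpoint $m$, and let $x\in M_m$. Then $g_{b_1}^{-1}s_xg_{b_2}\in H\sigma$. The space of such triples is contractible, so this element has a continuous lift $\gamma(b_1,x,b_2)\in\widetilde H\sigma$ with $\gamma(b,g_bo,b)=\sigma$. Define an operator on $L^2(U,L^2(\R^d))$ by the kernel
\begin{equation}\label{OP}
\Op(u)(b_1,b_2)=\frac{2^d}{(2\pi\hbar)^n}\Big(\frac{C'C_V}{C_Q}\Big)^{1/2}\int_{M_m}u(x)\,\pi\big(\gamma(b_1,x,b_2)\big)\,dx.
\end{equation}
Since $\gamma(b_2,x,b_1)=\gamma(b_1,x,b_2)^{-1}$, we have $\Op(\bar u)=\Op(u)^*$.

\smallskip
{\em Step 2: the Hilbert--Schmidt norm.}
Choose a complement $\e$ of $V$ in $\n_\p$ adapted to the central series. For $X\in\e$ and $\eta\in V^*$, put
$$\hat u(m,\eta,X)=\int_Vu(g_me^{X+Y}o)\,e^{i\eta(Y)/\hbar}\,dY.$$
For $x=g_me^{X+Y}o$ we have $s_x=g_me^{2(X+Y)}\sigma g_m^{-1}$. Moreover, $\pi(\exp(2e^{-\ad t}Y))$ is the scalar $e^{i\eta_t(Y)/\hbar}$. So the integral in (\ref{OP}) equals
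\begin{equation}\label{RED}
\pi(\gamma_1)\Big(\int_\e\hat u(m,\eta_t,X)\,\pi\big(\exp(2e^{-\ad t}X)\big)\,dX\Big)\pi(\gamma_2),
\end{equation}
where $\gamma_1,\gamma_2\in\widetilde H\rtimes\{1,\sigma\}$ depend smoothly on $(b_1,b_2)$.

In each layer after the first, the image of $\n_f$ is the $+1$-eigenspace of $\sigma$. As $\ch_t$ is invertible, $\{\exp(2e^{-\ad t}X)\}_{X\in\e}$ is a cross-section, with measure $2^{2d}C'\,dX$. Lemma \ref{PED} gives
\begin{equation}\label{HS}
\|\Op(u)(b_1,b_2)\|_{HS}^2=(2\pi\hbar)^{d-2n}\,\frac{C_V}{C_Q}\int_\e|\hat u(m,\eta_t,X)|^2dX.
\end{equation}

Now use (\ref{JT}), the Plancherel formula on $V$, and the surjectivity in Lemma \ref{PED}. They show that $(2\pi\hbar)^{n/2}\Op$ is a coisometry from $L^2(\Omega)$ onto the Hilbert--Schmidt operators. Its initial space consists of the $u$ with $\hat u$ supported in the image of $\Theta$. In case (iii) it is unitary, by Proposition \ref{CONV}.

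\smallskip
{\em Step 3: the trace of three operators.}
Fix $b_1,b_2,b_3\in U$, and take $x,y,z$ in the fibres over the midpoints of $b_1b_2$, $b_2b_3$, $b_3b_1$. The product
$$\Gamma=\gamma(b_1,x,b_2)\,\gamma(b_2,y,b_3)\,\gamma(b_3,z,b_1)$$
lies in $Nk\sigma$, where $k\in L$ depends only on the $b_j$.

Put $\delta_V=\det_V\frac{1+k}2$. This is non-negative, since $k$ is either close to $1$ or acts orthogonally. The map $\rho$ identifies $\p/\n_\p$ with $V$. So $\delta:=\delta_f\delta_V$ is an analytic square root of $\det_\p\frac{1+h}2$. By Lemma \ref{TRI}, $a$ extends analytically to $\Omega^3$. Also, $\delta\neq0$ for almost all $(b_j)$, and we assume this.

By (F2), $s_xs_ys_z$ has a unique fixed point $p\in M_{b_1}$. So $\Phi$ is a diffeomorphism from $M_{b_1}\times M_{b_2}\times M_{b_3}$ onto the product of the three fibres over the midpoints. As in Lemma \ref{TRI}(ii), its Jacobian is
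\begin{equation}\label{FJ}
2^{-2\dim\n_\p}\,\frac{\delta_f^2\,\delta_V}{\prod C'C_V},
\end{equation}
the product being over the three sides.

Write $p=g_{b_1}go$ with $g\in\exp\n_\p$, and use the frame $g_p=g_{b_1}g$. Then $\Gamma=gh\sigma g^{-1}$, because both sides are continuous lifts of the same element and they agree on the diagonal. By Lemmas \ref{TRI}(i) and \ref{CHAR}, the character of $\pi$ at $\Gamma$ is $2^{-d}\delta_f^{-1}e^{iS/\hbar}$.

The operator $\Op(u)(b_1,b_2)\Op(v)(b_2,b_3)\Op(w)(b_3,b_1)$ is of trace class. It is the integral of $\pi(\Gamma)$ against a compactly supported measure. Its trace is the integral of the character against that measure, as one sees by multiplying with an approximate identity in $C_c^\infty(N)$.

Collect the factors in (\ref{OP}) and (\ref{FJ}). The amplitude is
$$\delta_f\delta_V\prod(C_QC'C_V)^{-1/2}=a,$$
and the constant is
$$2^{3d}(2\pi\hbar)^{-3n}\,2^{-d}\,2^{-2\dim\n_\p}=(2\pi\hbar)^{-n}(4\pi\hbar)^{-2n}.$$
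The remaining integral over $U^3$ converges absolutely, since the three kernels are square integrable. Hence
$$\int_\Omega(u\star_\hbar v)\,w=(2\pi\hbar)^n\Tr\big(\Op(u)\Op(v)\Op(w)\big).$$
This says that $u\star_\hbar v=(2\pi\hbar)^n\Op^*\big(\Op(u)\Op(v)\big)$. Step 2 now gives (i) and the isomorphism in (iii). Invariance holds because (\ref{W}) and the fibration are canonical.

\smallskip
{\em Step 4: the expansion.}
Take a cut-off $\chi_0\in C_c^\infty(U\times U)$ supported close to the diagonal. Choose it equal to $1$ near the points $(b,b)$ with $b$ in the projection of the supports of $u$ and $v$. The function $\hat u$ decays rapidly in $\eta/\hbar$. By (\ref{HS}), multiplying the kernels of $\Op(u)$ and $\Op(v)$ by $\chi_0$ changes these operators by $O(\hbar^\infty)$. Up to $O(\hbar^\infty)$ in $L^2$, the product therefore equals
$$I(z)=\iint\chi_0(b_1,b_2)\,\chi_0(b_2,b_3)\,K_\hbar(x,y,z)\,u(x)v(y)\,dx\,dy.$$
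Here $\Phi$ is a diffeomorphism over the support of the cut-offs. Write $z=g_me^{X+Y}o$ with $X\in\e$ and $Y\in V$. The point $m$ stays in a compact set. We consider three regions.

First let $X$ be large. For $\gamma\in\widetilde H\rtimes\{1,\sigma\}$, conjugation by $\gamma$ preserves the class of cross-sections. By Lemma \ref{PED}, conjugation by $\pi(\gamma)$ preserves localized operators. So does multiplication by $\pi(\gamma)$ on either side: if $A=\Pi A+O(\hbar^\infty)$, then
$$\pi(\gamma)A=\big(\pi(\gamma)\Pi\pi(\gamma)^{-1}\big)\pi(\gamma)A+O(\hbar^\infty),$$
and similarly on the right. By (\ref{RED}), the operators $\Op(u)(b_1,b_2)$ and $\Op(v)(b_2,b_3)$ are localized, uniformly on the support of the cut-offs. So is the integral of their product over $b_2$. Inverting (\ref{RED}) with Lemma \ref{PED}, we find that $\hat I(m,\eta,\cdot)$ is uniformly localized. Hence $I=O(\hbar^\infty)$ in $L^2(|X|\ge R)$ for some $R$.

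Next let $|X|\le R$ and let $Y$ be large. The amplitude does not depend on $Y$. By Lemma \ref{TRI}(iii), $S=S|_{Y=0}+\eta(Y)$, where $(m,\eta)=\Theta(b_3,b_1)$. For fixed $m$, the map $(x,y)\mapsto\eta$ is a submersion. Integration by parts gives $I=O((\hbar/|Y|)^\infty)$.

Finally let $z$ lie in a compact set. By Lemma \ref{TRI}(iii), the only critical point of $S$ in $(x,y)$ is $x=y=z$, and it is non-degenerate. Stationary phase gives (ii).
\EPf

\begin{cor}\label{FORMAL}
If $\rho^2=0$, the formal Weinstein product is associative.
\end{cor}
\Pf
Insert (ii) twice in $(u\star_\hbar v)\star_\hbar w=u\star_\hbar(v\star_\hbar w)$. The bound in (i) loses only a fixed power of $\hbar$, and $J$ is arbitrary.
\EPf

\section{The semisimple obstruction}\label{SS}

In this section all kernels are Taylor series along the diagonal, and integrals are formal, that is, defined by the stationary phase formula \cite[Section 7.7]{Ho}. Such integrals may depend on formal parameters. They admit changes of variables and integration by parts, and can be iterated when the partial Hessians are non-degenerate; see \cite{JF}.

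\subsection{A cocycle condition}

\begin{lem}\label{COC}
Suppose that two kernels with phase $S$ and invertible amplitudes both define associative formal products. Write their ratio as $e^{\varphi_0+\hbar\varphi_1+\cdots}$. Then $\varphi=\varphi_0$ satisfies
\begin{equation}\label{CC}
\varphi(p,q,r)+\varphi(p,r,r')=\varphi(q,r,r')+\varphi(p,q,r').
\end{equation}
If $\varphi_0=0$, then $\varphi_1$ satisfies (\ref{CC}).
\end{lem}
\Pf
Take local coordinates centered at $z$. Multiply three functions $e^{i\alpha_j/\hbar}$, where the $\alpha_j$ are linear with formal coefficients, and evaluate at $z$. Each bracketing is a formal integral with parameters $\alpha_j$.

By Lemma \ref{TRI}(iii), its critical point consists of two triangles with a common side. They form the quadrilateral $(p,q,r,r')$ whose last side has midpoint $z$ and whose first three sides have covectors $-d\alpha_j$. This quadrilateral is the same for both bracketings, and $(z,\alpha_j)$ are formal coordinates on the space of quadrilaterals.

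Changing the kernel multiplies each integral, at the first relevant order, by the values of the ratio on its two triangles. Comparing the two bracketings gives (\ref{CC}).
\EPf

\subsection{Comparison with Berezin's product}

{\bf Until the proof of Theorem \ref{MAIN}, $M$ is an irreducible bounded symmetric domain}, and we replace $\g$ by the simple ideal generated by $\p$. Put
$$K^0_\hbar=(\pi\hbar)^{-2n}\delta^{-1}e^{iS/\hbar},\qquad (u\bullet v)(z)=\iint K^0_\hbar\,u(x)v(y)\,dx\,dy,\qquad Bv=1\bullet v.$$
Put also $c=C^{1/2}$. By Lemma \ref{TRI}, $K_\hbar=c_xc_yc_zK^0_\hbar$, where each side is indexed by its midpoint.

\begin{lem}\label{BER}
There is an associative formal product $\circ$ with unit $1$ such that $u\bullet v=B(u\circ v)$.
\end{lem}
\Pf
Consider the weighted Bergman space of large weight $\nu$, on which $G\rtimes\{1,\sigma\}$ acts. Choose the complex structure so that $K$ acts on the constants by $e^{-i\nu\xi}$, and let $\sigma$ fix the constants. Denote by $\mathcal P_\gamma(p,q)$ the kernel of the operator attached to $\gamma$.

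For $h\in K$ close to $1$, Abel summation over the homogeneous polynomials gives
$$\int_M\mathcal P_{h\sigma}(p,p)\,dp=\frac{e^{-i\nu\xi(h)}}{\det_\C(1+h^{-1})}=\frac{e^{-i\xi(h)/\hbar}}{2^n\delta}.$$
Here $1/\hbar=\nu-\nu_0$, and the constant $\nu_0$ is defined by $\det_\C(h)^{1/2}=e^{i\nu_0\xi(h)}$. Hence, up to a factor depending only on $\hbar$,
$$K^0_\hbar(x,y,z)=\iint\mathcal P_{s_x}(p,q)\,\mathcal P_{s_ys_z}(q,p)\,dq\,dp.$$
At $x=y=z=o$ the modulus of the integrand has a unique non-degenerate maximum, at $p=q=o$, and decays exponentially in $\nu$ away from it. So the identity also holds for formal integrals.

Multiply by $u(x)v(y)$ and integrate in $x$ and $y$ first. This is allowed because $\mathcal P_{s_x}(o,o)$ has a non-degenerate maximum at $x=o$. Up to a scalar factor,
$$\int u(x)\,\mathcal P_{s_x}(p,q)\,dx=(Eu)(p,\bar q)\,\mathcal P_1(p,q).$$
Here $E=1+O(\hbar)$ is an invariant series of differential operators, normalized by $E1=1$. Indeed, on $p=q$ this formula defines $E$, and both sides are holomorphic in $p$ and antiholomorphic in $q$.

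The $q$-integral is now the one defining $Eu*Ev$, where $*$ is Berezin's associative product of covariant symbols \cite{Be}. The $p$-integral applies a further linear operator $E'$. Thus $u\bullet v=E'(Eu*Ev)$. Take $u\circ v=E^{-1}(Eu*Ev)$. Then $B=E'E$, and the lemma follows.
\EPf

Since $K^0_\hbar$ is cyclically symmetric and $1\bullet v=v\bullet1$, the operator $B$ equals its transpose.

When $y=z$ we have $S=0$ and $\delta=1$. So $S=\zeta\cdot(y-z)$ in coordinates, and we can replace $x$ by $\zeta$ as an integration variable. This shows that $B=\sum\hbar^jB_j$ with $B_0=1$ and ${\rm ord}\,B_j\le j$. At $y=z$, the covector $\zeta$ is $\eta_X$, where $x=e^Xz$. By (\ref{VEL}), the semiclassical principal symbol of $B$ at $\eta_X$ is $1/C$.

It follows that $R=B^{-1/2}$ has principal symbol $c$. The product
$$R(Ru\bullet Rv)=R^{-1}(Ru\circ Rv)$$
is associative, and its kernel is
\begin{equation}\label{KP}
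R_xR_yR_zK^0_\hbar=K_\hbar\,\big(1+\hbar\varphi+O(\hbar^2)\big).
\end{equation}

To compute $\varphi$, let $Y=\partial c/\partial\eta$, evaluated at $\eta=d_xS$. This is a vector field $Y_x$ in the variable $x$. The usual transport formula reads
$$R_x(Ae^{iS/\hbar})=cA\,e^{iS/\hbar}\Big(1+\frac\hbar{2i}\,\frac{\dv(A^2Y)}{cA^2}+\hbar\psi+O(\hbar^2)\Big),$$
where $\psi$ is an invariant function of the side, coming from the subprincipal symbol. Applying it three times, with $j,l$ ranging over $x,y,z$, we get
\begin{equation}\label{PHI}
2i\varphi=\sum_j\frac{\dv Y_j-Y_j(\log\delta^2)}{c_j}+2\sum_{j<l}\frac{Y_j(c_l)}{c_jc_l}+2i\sum_j\psi_j.
\end{equation}

\subsection{Computation in a totally geodesic disk}

\begin{prop}\label{OBS}
The function $\varphi$ in (\ref{KP}) does not satisfy (\ref{CC}).
\end{prop}
\Pf
The highest root defines a $\sigma$-stable copy of $\mathfrak{sl}_2(\R)$ in $\g$. Its complement is a sum of two-dimensional and trivial modules. Take the basis
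$$X_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\in\p,\qquad X_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}\in\p,\qquad X_0=X_1X_2\in\k.$$
Then $\p=\langle X_1,X_2\rangle\oplus\p_1\oplus\p_0$, where $\p_1$ and $\p_0$ come from the two-dimensional and the trivial modules. This sum is $\omega$-orthogonal. Put $2\ell=\dim\p_1$.

We restrict $\varphi$ to triangles in the disk tangent to $\langle X_1,X_2\rangle$, normalized to have curvature $-1$. A side has $X=tX_1$ in a suitable frame, and its length is $4t$. We have
$$c(t)=(\cosh2t)^{1/2}(\cosh t)^\ell.$$
The holonomy is $\exp(\theta X_0)$, where $\theta$ is a fixed multiple of the signed hyperbolic area $\mathcal A$. Thus $\kappa=-\frac\theta2\ad X_0+O(\theta^3)$.

\smallskip
{\em The vector field $Y$.}
At $tX_1$, the differential of $c$ vanishes on $\R X_2\oplus\p_1$, which is tangent to the $K$-orbit. It also vanishes on $\p_0$, because $c$ is even and $\exp(\frac\pi2X_0)$ reverses $X_1$ and fixes $\p_0$. By (\ref{VEL}), $dc(W)=2\omega(\sh_XW,\ch_XY)$. So, up to a non-zero constant,
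$$Y=\mu(t)X_2,\qquad \mu=\frac{c'}{\cosh2t}.$$
The map $X\mapsto Y$ is $K$-equivariant. Its differential therefore satisfies
$$dY(X_1)=\mu'X_2,\qquad dY(X_2)=-\frac\mu tX_1,\qquad dY|_{\p_1}=-\frac\mu t\ad X_0.$$

\smallskip
{\em The first sum in (\ref{PHI}).}
By Lemma \ref{TRI}(iii), $\dv Y=\tr_\p(dY\circ\sh_X^{-1}\kappa\ch_X)$. The spaces $\R X_1$, $\R X_2$ and $\p_1$ contribute, in this order,
$$\dv Y=-\frac\theta2\Big(\frac{4\mu}{\sinh2t}+2\mu'\cosh2t+2\ell\mu\coth t\Big)+O(\theta^2).$$
Also $\sinh(\ad X)Y=\mu\sinh(2t)X_0$ and $\tr_\p(\ad X_0)^2=-8-2\ell$. So each term of the first sum is $-\frac\theta2F(t)+O(\theta^2)$, where
\begin{equation}\label{FF}
F=\frac\mu c\Big(\frac4{\sinh2t}+\frac{2\mu'}\mu\cosh2t+2\ell\coth t+(8+2\ell)\sinh2t\Big).
\end{equation}

The function $F$ is meromorphic and regular at $0$. At $t=i\pi/4$ we have $\cosh2t=0$, $\sinh2t=i$ and $\coth t=-i$. There $\mu$ behaves like $(\cosh2t)^{-3/2}$, so $\mu/c$ has a double pole. The bracket in (\ref{FF}) tends to
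$$-4i-6i-2\ell i+(8+2\ell)i=-2i.$$
Hence $F$ has a double pole at $i\pi/4$, whatever the value of $\ell$.

\smallskip
{\em The second sum in (\ref{PHI}).}
The fields $Y_j$ are tangent to the disk, so this is a computation in the hyperbolic plane. In the hyperboloid model one has the classical formulas
$$\sin\frac{\mathcal A}2=\det(x,y,z),\qquad \cosh2t_z=\frac{\cosh d(x,y)}{\cos(\mathcal A/2)}.$$
The gradient $\nabla_x\mathcal A$ has length $2\sinh2t_x$. Differentiating the second formula along it gives
$$(\nabla_x\mathcal A)(t_z)=\tan\frac{\mathcal A}2\,\cosh^22t_x\,\coth2t_z.$$
Since $Y_x$ is a constant multiple of $\mu(t_x)\nabla_x\mathcal A/\sinh2t_x$, we obtain
$$\frac{Y_j(c_l)}{c_jc_l}={\rm const}\cdot\tan\frac{\mathcal A}2\;g(t_j)g(t_l),\qquad
g=\frac{c'}c\coth2t=1+\ell\tanh t\coth2t.$$

\smallskip
{\em Conclusion.}
Apart from the terms $\psi_j$, the function $\varphi$ is a non-zero constant times $\mathcal A\,\Psi+O(\mathcal A^2)$, where
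$$\Psi(t_1,t_2,t_3)=\sum_jF(t_j)+\lambda\sum_{j<l}g(t_j)g(t_l)$$
and $\lambda$ is a constant.

Let $p$ be the midpoint of $r$ and $r'$, at distance $4t$ from both. Let $q$ be at distance $\ve$ from $p$ on the perpendicular to $rr'$. The four triangles in (\ref{CC}) have areas $\mathcal A$, $0$, $2\mathcal A$ and $-\mathcal A$, with $\mathcal A$ of order $\ve$. The terms $\psi_j$ contribute $2\psi(p,r)-2\psi(q,r')=O(\ve^2)$.

At first order in $\ve$, condition (\ref{CC}) would give $\Psi(0,t,t)=\Psi(t,2t,t)$, that is,
$$F(2t)-F(0)=-2\lambda\,g(t)\big(g(2t)-g(0)\big).$$
This would be an identity of meromorphic functions. At $t=i\pi/8$ the left side has a pole and the right side is regular, a contradiction.
\EPf

\noindent{\em Proof of Theorem \ref{MAIN}.}
Proposition \ref{RIC} gives (ii)$\Leftrightarrow$(iii), and Corollary \ref{FORMAL} gives (ii)$\Rightarrow$(i). The non-formal assertions are Theorem \ref{STRICT}. It remains to prove (i)$\Rightarrow$(iii).

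In normal coordinates, the Taylor coefficients of the $C_j$ are universal polynomials in the curvature, $\omega$ and $\omega^{-1}$. So associativity depends only on the complexified triple. The product on a direct product is the tensor product of those on the factors. Since $1\star1$ is an invertible constant, associativity passes to each factor.

Suppose that $M$ has a semisimple factor. On it, $\xi$ is dual to a central element of $\k$ whose centralizer is $\k$. So each simple ideal of the complexification of this factor is $\sigma$-stable, and its fixed subalgebra has a non-zero center. Such a pair is the complexification of an irreducible Hermitian symmetric pair, and $\omega$ is a complex multiple of the K\"ahler form. Rescaling $\omega$ amounts to rescaling $\hbar$.

We would therefore have associativity on an irreducible bounded symmetric domain. By Lemma \ref{COC} and (\ref{KP}), this contradicts Proposition \ref{OBS}.
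\EPf

\begin{cor}\label{UNIQ}
Let $M$ be arbitrary. Replace $a$ in (\ref{K}) by a smooth function $a'$ which is independent of $\hbar$, symmetric in $p,q,r$, and equal to $1$ on the diagonal. If the resulting formal product is associative, then $a'$ and $a$ have the same Taylor series along the diagonal, and $\rho^2=0$.
\end{cor}
\Pf
Use (\ref{KP}) on the simple factors of the complexification, and $K_\hbar$ on the remaining factor. This gives an associative kernel with leading term $K_\hbar$. By Lemma \ref{COC}, the symmetric function $\varphi=\log(a'/a)$ satisfies (\ref{CC}). Taking $p=q=r$ gives $\varphi(p,p,r')=0$. Taking $r'=q$ then gives $2\varphi(p,q,r)=0$. Now apply Theorem \ref{MAIN}.
\EPf

\section{Examples and universal deformation formulae}

\subsection{Spaces with a Levi factor}

Let $W$ be a pseudo-Euclidean space of dimension at least three, and let $e\in W$ be a non-null vector. Take $\g=\mathfrak{so}(W)\ltimes W$ and $\xi=\langle e,\cdot\,\rangle$. Let $\sigma$ be induced by the isometry which fixes $e$ and reverses $e^\perp$. The resulting space is the universal cover of the cotangent bundle of a quadric. There is no semisimple ideal, so the Weinstein product is associative. This includes $T^*S^k$ with the Euclidean group.

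When $W$ is Minkowski space and $e$ is timelike, one obtains the phase space of a massive particle. Weyl-type calculi for it were constructed in \cite{CGV,Un}. It is strictly geodesically convex by the criterion of \cite{Vo}, so (\ref{W}) is a Poincar\'e-invariant product on all of $L^2(M)$.

The tangent bundle of any symplectic symmetric space is another example. Its triple is obtained from $\g\otimes\R[\ve]/(\ve^2)$, with $\xi$ applied to the coefficient of $\ve$, and it has no semisimple ideal. Thus the Weinstein product is associative on the tangent bundles of the sphere and of the hyperbolic plane, although it is not associative on these two surfaces themselves.

\subsection{Symplectic Lie groups}

Invariance in Theorem \ref{STRICT}(iii) gives the following extension of the formulae of \cite{BBM}.

\begin{cor}
Let $\mathbb S$ be a Lie group acting simply transitively by automorphisms on a strictly geodesically convex symplectic symmetric space with $\rho^2=0$. Then (\ref{W}) defines a left-invariant Hilbert algebra structure on $L^2(\mathbb S)$. It is a strict universal deformation of $\mathbb S$ in the sense of \cite{BBM}.
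\end{cor}

\begin{thebibliography}{99}

\bibitem{Be} F.~A. Berezin, Quantization in complex symmetric spaces, {\em Math. USSR Izv.} 9 (1975), 341--379.

\bibitem{Bi} P. Bieliavsky, Strict quantization of solvable symmetric spaces, {\em J. Symplectic Geom.} 1 (2002), 269--320.

\bibitem{Bi2} P. Bieliavsky, Symmetric spaces, non-formal star products and Drinfel'd twists, arXiv:2601.10456.

\bibitem{BBM} P. Bieliavsky, P. Bonneau and Y. Maeda, Universal deformation formulae, symplectic Lie groups and symmetric spaces, arXiv:math/0308189.

\bibitem{BCGRS} P. Bieliavsky, M. Cahen, S. Gutt, J. Rawnsley and L. Schwachh\"ofer, Symplectic connections, arXiv:math/0511194.

\bibitem{BDS} P. Bieliavsky, S. Detournay and Ph. Spindel, The deformation quantizations of the hyperbolic plane, arXiv:0806.4741.

\bibitem{BG} P. Bieliavsky and V. Gayral, Deformation quantization for actions of K\"ahlerian Lie groups, {\em Mem. Amer. Math. Soc.} 236 (2015); corrected version, arXiv:1109.3419.

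\bibitem{CGV} J.~F. Cari\~nena, J.~M. Gracia-Bond\'{\i}a and J.~C. V\'arilly, Relativistic quantum kinematics in the Moyal representation, {\em J. Phys. A} 23 (1990), 901--933.

\bibitem{CG} L. Corwin and F.~P. Greenleaf, {\em Representations of Nilpotent Lie Groups and Their Applications, Part I}, Cambridge University Press, 1990.

\bibitem{Du} M. Duflo, Sur les extensions des repr\'esentations irr\'eductibles des groupes de Lie nilpotents, {\em Ann. Sci. \'Ecole Norm. Sup.} 5 (1972), 71--120.

\bibitem{Ho} L. H\"ormander, {\em The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{Ho2} L. H\"ormander, Symplectic classification of quadratic forms, and general Mehler formulas, {\em Math. Z.} 219 (1995), 413--449.

\bibitem{JF} T. Johnson-Freyd, The formal path integral and quantum mechanics, {\em J. Math. Phys.} 51 (2010), 122103.

\bibitem{Pe} N.~V. Pedersen, Matrix coefficients and a Weyl correspondence for nilpotent Lie groups, {\em Invent. Math.} 118 (1994), 1--36.

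\bibitem{RT} P. de M. Rios and G.~M. Tuynman, On Weyl quantization from geometric quantization, arXiv:math-ph/0201044.

\bibitem{Un} A. Unterberger, Quantification relativiste, {\em M\'em. Soc. Math. France} 44--45 (1991).

\bibitem{Vo} Y. Voglaire, Strongly exponential symmetric spaces, arXiv:1303.5925.

\bibitem{We} A. Weinstein, Traces and triangles in symmetric symplectic spaces, {\em Contemp. Math.} 179 (1994), 261--270.

\bibitem{Zw} M. Zworski, {\em Semiclassical Analysis}, American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
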